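\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Convergence and nonconvergence of the Gauss--Seidel method\\
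for Coulomb friction with redundant contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine whether the projected (nonsmooth) Gauss--Seidel method solves rigid
contact problems with small Coulomb friction when the contacts are redundant, that
is, when the Delassus matrix is singular. The answer depends on the shape of the
friction cone. For planar problems and for polyhedral cones there is an explicit
threshold, independent of the load, below which the method converges linearly from
every starting point whenever the nonpenetration constraints are feasible. No
uniqueness, constraint qualification or pointedness is assumed. The proof has two
components: an exchange inequality that carries the optimality gap of a convex
quadratic program from one polyhedron to another, and a metric subregularity
estimate that is uniform over these polyhedra. For the circular cone there is no
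such threshold. We construct one fixed problem with eleven contacts which is
solvable for every sufficiently small friction coefficient, but on which the
iterates started from zero stay bounded and never approach a solution.
\end{abstract}

{\small\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 65K15, 74M10; Secondary 49J53, 70F40, 90C20, 90C33.}

\section{Introduction}

We study the convergence of the standard iterative solver for contact between
rigid bodies. Each time step of a simulation requires impulses $r$ and relative
velocities $u=Wr+q$ that satisfy the laws of Signorini and Coulomb at every
contact. The \emph{Delassus matrix} $W$ is symmetric and positive semidefinite.
The Gauss--Seidel method visits the contacts in turn and enforces the laws at one
contact while freezing the others. It is the basis of the contact dynamics of
Moreau and Jean \cite{Moreau94,Jean99}, and it has been the default solver of many
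physics engines \cite{LeLidec24}. For rigid bodies $W$ is usually singular: four
contacts under one box already give twelve unknowns for six degrees of freedom.
The contacts are then called \emph{redundant}, and the system \emph{hyperstatic}.

Singularity and friction are each understood in the absence of the other. Without
friction the problem is a convex quadratic program, and Luo and Tseng
\cite{LuoTseng91,LuoTseng92} proved linear convergence of matrix splitting methods
with no assumption on the rank of $W$. Convergence is also known when Coulomb's law
is replaced by a convex relaxation \cite{AnitescuTasora10}, but this changes the
solution at sliding contacts. With Coulomb's law itself, there are convergence
proofs for planar elastic problems with small friction, where $W$ is positive
definite; see Jourdan, Alart and Jean \cite{JAJ98} and, for block relaxation,
\cite{BLM01}. For rigid bodies the closest result is that of Anitescu and Hart
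\cite{AnitescuHart04}. They obtain linear convergence of the velocities for small
friction when the configuration can be disassembled, for outer iterations that
solve a whole convex program at each step. The theory of quasi-variational
inequalities does not close the gap. The linear convergence results of
\cite{AlizadehJalilzadeh24} dispense with strong monotonicity, but require a growth
condition that already fails for two coincident frictionless contacts with
different gaps.

To our knowledge it has therefore remained open whether the Gauss--Seidel method
converges for redundant contacts, however small the friction coefficient. The
evidence has been numerical \cite{ABH18}. The survey \cite[Table III]{LeLidec24}
records no convergence guarantee for this method, with either polyhedral or
circular cones, and the recent splitting method of \cite{SFAP26} is also validated
empirically. The difficulty is that the frictionless iteration is not a
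contraction. It is neutral along $\ker W$, so an arbitrarily small perturbation
could make the iterates drift or circulate.

The approach taken here is to regard a sweep as a descent step for a convex
quadratic program whose feasible set moves with the normal impulses. Two
properties are needed. The first bounds the violation of descent caused by the
motion of the feasible set. The second is metric subregularity, which turns
descent into a rate. Pairing a violation estimate with subregularity is a
technique of Luke, Thao and Tam \cite{LTT18} for expansive fixed point mappings,
and without a violation it reduces to the error bound method of Luo and Tseng. We
apply it to the optimality gap of the moving program, rather than to the distance
to the solutions. This is what makes the conclusion global and the threshold
independent of the load.

The abstract theory occupies Section~\ref{s:general}. The two properties are
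established in Sections~\ref{s:exchange} and~\ref{s:subreg}, and combined in
Section~\ref{s:conv}. Section~\ref{s:apps} treats friction, with polyhedral cones
in Section~\ref{s:poly} and circular cones in Section~\ref{s:circ}. The main
results are: an extension of the Luo--Tseng theorem to polyhedra that move with
the iterates (Theorem~\ref{t:abstract}); global linear convergence of the
Gauss--Seidel method for small planar or polyhedral friction, under a condition
that is necessary for a solution to exist (Theorem~\ref{t:poly}); and a single
problem with circular cones on which the method fails for all small friction
coefficients (Theorem~\ref{t:circ}).

The threshold in Theorem~\ref{t:poly} involves a Hoffman constant. It is
conservative, and we do not claim that it reaches the coefficients of common
materials. Some restriction of this kind is unavoidable, since any threshold must
depend on $W$ (Example~\ref{eg:large}) and on the friction polygons
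(Remark~\ref{r:polygons}).

\subsection{Basic definitions and notation}

The norm $\|\cdot\|$ is the Euclidean norm, or the operator norm for matrices, and
$\|\cdot\|_F$ is the Frobenius norm. Inequalities between vectors and the positive
part $(\cdot)_+$ are componentwise. For a closed convex set $\Omega$, the projector
is $\Pi_\Omega$ and the normal cone at $x$ is $\Ncal_\Omega(x)$, which is empty if
$x\notin\Omega$. A sequence converges \emph{R-linearly with rate} $c<1$ if its
distance to the limit is $O(c^k)$.

We use two classical facts. By the Frank--Wolfe theorem \cite{FrankWolfe56}, a
quadratic function that is bounded below on a nonempty polyhedron attains its
infimum there. By Hoffman's theorem \cite{Hoffman52}, for every matrix $M$ there
is a least constant $\mathcal{H}(M)<\infty$ such that
\begin{equation}\label{e:hoffman}
 \dist\bigl(x,\{z: Mz\le h\}\bigr)\le \mathcal{H}(M)\,\|(Mx-h)_+\|_\infty
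\end{equation}
for all $x$ and all $h$ for which the polyhedron is nonempty.

\section{General theory: splitting over moving polyhedra}\label{s:general}

Throughout this section $W=H^\top H\in\R^{n\times n}$, $q\in\R^n$, and
$A\in\R^{\ell\times n}$ is nonzero. For $g\in\R^\ell$ define
\[
 f(x)=\tfrac12\ip{Wx}{x}+\ip{q}{x},\qquad
 \Omega(g)=\{x: Ax\le g\},\qquad
 S(g)=\operatorname*{argmin}_{\Omega(g)}f .
\]
The \emph{optimality gap} of a point $x\in\Omega(g)$ is
\[
 E(x,g)=f(x)-\inf_{\Omega(g)}f .
\]
We say that $q$ is \emph{admissible} if $S(g)\neq\emptyset$ for at least one $g$.
The constant
\begin{equation}\label{e:kappa}
 \kappa=\mathcal{H}(M),\qquad\text{where $M$ is obtained by stacking }A,\,-A,\,H,\,-H,
\end{equation}
is positive and does not depend on $q$.

\subsection{Transport of the optimality gap}\label{s:exchange}

Projecting a point of $\Omega(g)$ onto $\Omega(g')$ can increase its optimality gap
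by an amount that depends on $q$. We show that another nearby point can be chosen
for which the gap does not increase at all. The exchange argument below is of the
kind used for proximity theorems in \cite{CGST86,GranotSkorin90}.

\begin{lemma}[exchange inequality]\label{l:exchange}
For all $x\in\Omega(g)$ and $y\in\Omega(g')$ there is a vector $d$ with
$\|d\|\le\kappa\|g'-g\|_\infty$ such that
\[
 x+d\in\Omega(g'),\qquad y-d\in\Omega(g),\qquad
 f(x+d)+f(y-d)\le f(x)+f(y).
\]
\end{lemma}

\begin{proof}
Let $w=H(y-x)$ and consider the following linear system in $d$:
\begin{equation}\label{e:system}
 Ad\le g'-Ax,\qquad -Ad\le g-Ay,\qquad -(-w)_+\le Hd\le w_+ .
\end{equation}
It is consistent, since $d=y-x$ solves it. The point $d=0$ satisfies the
constraints on $Hd$. It violates the others by at most $\|g'-g\|_\infty$, because
$Ax-g'\le g-g'$ and $Ay-g\le g'-g$. By \eqref{e:hoffman}, the system has a solution
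with $\|d\|\le\kappa\|g'-g\|_\infty$. The first two constraints in \eqref{e:system}
give the asserted inclusions. The third says that each component of $Hd$ lies
between $0$ and the corresponding component of $w$. Hence
\[
 f(x+d)+f(y-d)-f(x)-f(y)=-\ip{w-Hd}{Hd}\le0 . \qedhere
\]
\end{proof}

\begin{propn}[transport of the gap]\label{p:transport}
Let $q$ be admissible.
\begin{enumerate}[(i)]
\item\label{p:transport i} $S(g')\neq\emptyset$ whenever $\Omega(g')\ne\emptyset$.
\item\label{p:transport ii} If $x\in\Omega(g)$ and $\Omega(g')\neq\emptyset$, then
there is a point $x'\in\Omega(g')$ with
\[
 \|x'-x\|\le\kappa\|g'-g\|_\infty\qquad\text{and}\qquad E(x',g')\le E(x,g).
\]
In particular, $\dist(x,S(g'))\le\kappa\|g'-g\|_\infty$ for all $x\in S(g)$.
\end{enumerate}
\end{propn}

\begin{proof}
\ref{p:transport i}: Choose $g$ and $x\in S(g)$. For any $y\in\Omega(g')$, the
vector $d$ of Lemma~\ref{l:exchange} satisfies $f(y-d)\ge f(x)$, and so
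$f(x+d)\le f(y)$. The infimum of $f$ over $\Omega(g')$ is therefore its infimum
over the compact set $\{z\in\Omega(g'):\|z-x\|\le\kappa\|g'-g\|_\infty\}$, and it
is attained.

\ref{p:transport ii}: Apply Lemma~\ref{l:exchange} with $y\in S(g')$ and let
$x'=x+d$. Then
\[
 E(x',g')=f(x+d)-f(y)\le f(x)-f(y-d)\le E(x,g). \qedhere
\]
\end{proof}

The Lipschitz dependence of $S(g)$ on $g$ is known \cite{KlatteThiere95}. We shall
need the inequality for points that are not optimal.

\subsection{Metric subregularity}\label{s:subreg}

For fixed $g$ the next statement is a consequence of Robinson's theorem on
polyhedral mappings \cite{Robinson81}. Since $g$ will change along the iteration,
both constants must be independent of $g$. We achieve this by treating $g$ as an
unknown in Robinson's argument.

\begin{propn}[uniform metric subregularity]\label{p:subreg}
There is a constant $\tau>0$, depending only on $A$ and $H$, with the following
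property. For each admissible $q$ there is an $\varepsilon>0$ such that, for all
$x$, $g$ and $e$ with
\[
 e\in\nabla f(x)+\Ncal_{\Omega(g)}(x)\qquad\text{and}\qquad\|e\|\le\varepsilon,
\]
one has $\dist(x,S(g))\le\tau\|e\|$ and $E(x,g)\le\tau\|e\|^2$.
\end{propn}

\begin{proof}
For $I\subset\{1,\dots,\ell\}$ let $Z_I(e)$ be the set of triples $(x,g,\lambda)$
such that
\[
 Wx+q+A^\top\lambda=e,\quad Ax\le g,\quad\lambda\ge0,\quad
 (Ax)_j=g_j\ \ (j\in I),\quad\lambda_j=0\ \ (j\notin I).
\]
The inclusion $e\in\nabla f(x)+\Ncal_{\Omega(g)}(x)$ holds if and only if
$(x,g,\lambda)\in Z_I(e)$ for some $I$ and $\lambda$. Each of the finitely many sets
$\{e:Z_I(e)\neq\emptyset\}$ is a projection of a polyhedron, hence closed. Choose
$\varepsilon>0$ so that the closed ball of radius $\varepsilon$ about $0$ misses all
of these sets that do not contain $0$.

Now let $(x,g,\lambda)\in Z_I(e)$ with $\|e\|\le\varepsilon$. Then
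$Z_I(0)\neq\emptyset$. By \eqref{e:hoffman} there is a triple
$(\bar x,\bar g,\bar\lambda)\in Z_I(0)$ within distance $h_I\|e\|$ of
$(x,g,\lambda)$, where $h_I$ depends only on $A$, $W$ and $I$. Since
$\bar x\in S(\bar g)$, Proposition~\ref{p:transport} provides $\hat x\in S(g)$ with
$\|\hat x-\bar x\|\le\kappa h_I\|e\|$. Thus $\|x-\hat x\|\le\tau\|e\|$ for
$\tau=(1+\kappa)\max_Ih_I$. Finally, $e$ is a subgradient at $x$ of the restriction
of $f$ to $\Omega(g)$, so
$E(x,g)=f(x)-f(\hat x)\le\ip{e}{x-\hat x}\le\tau\|e\|^2$.
\end{proof}

\subsection{Convergence of splitting iterations}\label{s:conv}

\begin{thm}[linear convergence over moving polyhedra]\label{t:abstract}
Let $q$ be admissible and let $\beta,\gamma>0$. Consider sequences $(x^k)_{k\ge0}$
and $(g^k)_{k\geq1}$, and write $\delta_k=\|x^k-x^{k-1}\|$. Suppose that the
following hold for all $k\ge1$.
\begin{enumerate}[(a)]
\item\label{t:abstract a} There is a matrix $B_k$ with $\|B_k\|\le\beta$ and
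$\ip{(B_k-\frac12W)z}{z}\ge\gamma\|z\|^2$ for all $z$, such that
\begin{equation}\label{e:step}
 0\in B_k(x^k-x^{k-1})+\nabla f(x^{k-1})+\Ncal_{\Omega(g^k)}(x^k).
\end{equation}
\item\label{t:abstract b} $\|g^{k+1}-g^k\|_\infty\le\mu(\delta_k+\delta_{k+1})$ for a
fixed constant $\mu$ with $0\le\mu<\dfrac{\gamma}{2\beta\kappa}$.
\end{enumerate}
Set $V_k=E(x^k,g^k)+\frac\gamma4\delta_k^2$ and $a=\frac34(\gamma-2\beta\kappa\mu)>0$.
Then
\begin{equation}\label{e:lyapunov}
 V_{k+1}\le V_k-a\,\delta_{k+1}^2\qquad\text{for all }k\ge1 .
\end{equation}
Moreover $(x^k,g^k)$ converges to a pair $(\bar x,\bar g)$ with $\bar x\in S(\bar g)$,
R-linearly with rate
\[
 c=\Bigl(1+\frac{a}{9\tau\beta^2+\gamma/4}\Bigr)^{-1/2}<1 .
\]
\end{thm}

We comment on the hypotheses before giving the proof. When $g^k$ is constant and
$B_k=B$, assumption \ref{t:abstract a} describes a regular splitting in the sense
of \cite{LuoTseng91,LuoTseng92}. Assumption \ref{t:abstract b} says that the
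polyhedron moves slowly compared with the iterates. Neither the iterates nor the
sets $S(g^k)$ are assumed bounded. The vector $q$ does not appear in the bound on
$\mu$ or in the rate $c$. It affects only the number of steps that pass before the
linear rate sets in.

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
Fix $k\ge1$, and write $E_k=E(x^k,g^k)$ and $\Delta=x^{k+1}-x^k$. By
Proposition~\ref{p:transport} there is a point $x'=x^k+d\in\Omega(g^{k+1})$ with
\[
 E(x',g^{k+1})\le E_k\qquad\text{and}\qquad\|d\|\le\kappa\mu(\delta_k+\delta_{k+1}).
\]
Testing \eqref{e:step} at step $k+1$ with $x'$ gives
$\ip{\nabla f(x^k)}{\Delta-d}\le\ip{B_{k+1}\Delta}{d-\Delta}$. Consequently
\begin{align*}
 f(x^{k+1})-f(x')
 &=\ip{\nabla f(x^k)}{\Delta-d}+\tfrac12\ip{W\Delta}{\Delta}-\tfrac12\ip{Wd}{d}\\
 &\le-\ip{(B_{k+1}-\tfrac12W)\Delta}{\Delta}+\ip{B_{k+1}\Delta}{d}
 \le-\gamma\delta_{k+1}^2+\beta\delta_{k+1}\|d\| .
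\end{align*}
With $\eta=\beta\kappa\mu<\gamma/2$ this yields
\[
 E_{k+1}\le E_k-\gamma\delta_{k+1}^2+\eta\,\delta_{k+1}(\delta_k+\delta_{k+1})
 \le E_k-\bigl(\gamma-\tfrac32\eta\bigr)\delta_{k+1}^2+\tfrac\gamma4\delta_k^2 .
\]
Adding $\frac\gamma4\delta_{k+1}^2$ to both sides proves \eqref{e:lyapunov}. Since
$V_k\ge0$, it follows that $\delta_k\to0$.

By \eqref{e:step}, the vector $e^k=(W-B_k)(x^k-x^{k-1})$ belongs to
$\nabla f(x^k)+\Ncal_{\Omega(g^k)}(x^k)$. Assumption \ref{t:abstract a} implies
$\|W\|\le2\beta$, so $\|e^k\|\le3\beta\delta_k\to0$. For all large $k$,
Proposition~\ref{p:subreg} therefore gives
\[
 V_k\le(9\tau\beta^2+\gamma/4)\,\delta_k^2 .
\]
Using this at index $k+1$ in \eqref{e:lyapunov}, we obtain $V_{k+1}\le c^2V_k$ for all
large $k$. As $\delta_k^2\le4V_k/\gamma$, we have $\delta_k=O(c^k)$, and by
\ref{t:abstract b} also $\|g^{k+1}-g^k\|_\infty=O(c^k)$. Hence $(x^k,g^k)$ converges
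R-linearly with rate $c$ to some $(\bar x,\bar g)$, and $\bar x\in\Omega(\bar g)$.
Finally, Propositions~\ref{p:transport} and~\ref{p:subreg} give
\[
 \dist(x^k,S(\bar g))\le\tau\|e^k\|+\kappa\|g^k-\bar g\|_\infty\to0,
\]
so $\bar x\in S(\bar g)$.
\end{proof}

\section{Applications: Coulomb friction}\label{s:apps}

Consider $m$ contacts. The impulse at contact $i$ is
$r_i=(r_{N,i},r_{T,i})\in\R\times\R^{d_i}$, with a normal and a tangential part. Let
$\mu_i\ge0$ be the friction coefficient, and let $D_i\subset\R^{d_i}$ be a compact
convex set with $0$ in its interior. Given a symmetric positive semidefinite matrix
$W$ and a \emph{load} $q$, the frictional contact problem is to find $r$ such that
$u=Wr+q$ satisfies
\begin{equation}\tag{$\mathcal{FC}$}\label{e:FC}
 r_{N,i}\ge0,\quad u_{N,i}\ge0,\quad r_{N,i}u_{N,i}=0,\quad
 -u_{T,i}\in\Ncal_{\mu_ir_{N,i}D_i}(r_{T,i})\qquad(i=1,\dots,m).
\end{equation}
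The exact Coulomb law has $D_i=[-1,1]$ in the plane, and $D_i$ equal to the unit
disc in space. In simulators the disc is often replaced by a square or another
polygon. We write $r_N$ for the vector of all normal components, and $W_{NN}$ for
the corresponding principal submatrix of $W$.

\begin{defn}[Gauss--Seidel sweeps]\label{d:sweep}
Partition the coordinates of $r$ into blocks $J$. The components of one vector
$r_{T,i}$ may lie in different blocks only if $D_i$ is a product of intervals. For
each block fix a symmetric matrix $P_J$ such that $P_J-\frac12W_{JJ}$ is positive
definite. A \emph{sweep} visits every block once, in any order, and replaces $r_J$
by a solution $r_J^+$ of
\begin{equation}\label{e:local}
 0\in P_J(r_J^+-r_J)+(Wr+q)_J+\Ncal_{\Omega_J}(r_J^+).
\end{equation}
Here $r$ holds the most recent values. The set $\Omega_J$ is defined by the
constraints $r_{N,i}\ge0$ and $r_{T,i}\in\mu_i\theta_iD_i$ on the coordinates in $J$,
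where $\theta_i$ is the most recent value of $r_{N,i}$ (the new value, if $r_{N,i}$
belongs to $J$). A \emph{Gauss--Seidel sequence} $(r^k)_{k\ge0}$ is obtained by
repeated sweeps from any $r^0$ with $r^0_N\ge0$. The order may change from sweep to
sweep.
\end{defn}

Problem \eqref{e:local} always has a solution. Indeed, for frozen values
$\theta_i\ge0$ it is a strongly convex program. Its minimizer depends continuously
on these values, and is bounded independently of them because $0$ is feasible. So
Brouwer's theorem applies. If there are several solutions, any one may be taken.

\begin{eg}[standard solvers]\label{eg:solvers}$~$
\begin{enumerate}[(i)]
\item\label{eg:solvers i} One block per contact and $P_J=W_{JJ}\succ0$ give the
method of Moreau and Jean, with \emph{exact local solves}.
\item Separate normal and tangential blocks, with $P_J=\rho_J^{-1}I$ and
$0<\rho_J\|W_{JJ}\|<2$, give the projected Gauss--Seidel method and its under- and
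over-relaxations.
\item A single block, with $P_J=\rho^{-1}I$ and $0<\rho\|W\|<2$, gives the projected
Jacobi method.
\item One block of all normal and one of all tangential components, with
$P_J=W_{JJ}+\rho^{-1}I$ and $\rho>0$, give a proximal form of the staggered
projections of \cite{KSJP08}.
\end{enumerate}
\end{eg}

\subsection{Planar problems and polyhedral cones}\label{s:poly}

Suppose that each $D_i$ is a polytope, $D_i=\{s:\ip{a_{ij}}{s}\le1\text{ for all }j\}$,
with $a_{ij}$ a multiple of a coordinate vector when $D_i$ is a product of
intervals. Let $A$ be the matrix whose rows are the linear forms
\[
 r\mapsto-r_{N,i}\qquad\text{and}\qquad r\mapsto\ip{a_{ij}}{r_{T,i}} .
\]
Let $G(r)$ be the right-hand side with entry $0$ for rows of the first kind, and
entry $\mu_ir_{N,i}$ for row $(i,j)$. In the notation of Section~\ref{s:general},
\begin{equation}\label{e:QVI}
 r\text{ solves }\eqref{e:FC}\iff 0\in\nabla f(r)+\Ncal_{\Omega(G(r))}(r)
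 \iff r\in S(G(r)).
\end{equation}
Define $\kappa$ by \eqref{e:kappa}, for instance with $H=W^{1/2}$, and set
\begin{equation}\label{e:mu0}
 \gamma=\min_J\lambda_{\min}\bigl(P_J-\tfrac12W_{JJ}\bigr),\qquad
 \beta=\max_J\|P_J\|+\|W\|_F,\qquad
 \mu_0=\frac{\gamma}{2\beta\kappa}>0 .
\end{equation}

\begin{thm}[global linear convergence: polyhedral friction]\label{t:poly}
Let $W$ be symmetric positive semidefinite, of any rank. Let the sets $D_i$ be
polytopes, and suppose that $\max_i\mu_i<\mu_0$. For every load $q$ the following are
equivalent.
\begin{enumerate}[(i)]
\item\label{t:poly i} There is a vector $\hat r$, of arbitrary sign, with
$(W\hat r+q)_N\ge0$.
\item\label{t:poly ii} Problem \eqref{e:FC} has a solution.
\item\label{t:poly iii} Every Gauss--Seidel sequence converges R-linearly to a
solution of \eqref{e:FC}.
\end{enumerate}
The rate in \ref{t:poly iii} can be chosen independently of the load, the starting
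point and the order of the blocks.
\end{thm}

To interpret \ref{t:poly i}, let $\mathcal J$ be the contact Jacobian and
$\mathcal M$ the mass matrix. Then $W=\mathcal J\mathcal M^{-1}\mathcal J^\top$ and
$q=\mathcal Jv^{\rm free}+w$, where $w$ accounts for gaps, restitution and moving
obstacles. Since $\ran W=\ran\mathcal J$, condition \ref{t:poly i} says that some
velocity $v$ satisfies the nonpenetration constraints $(\mathcal Jv+w)_N\ge0$. It
holds automatically if $q\in\ran W$ or $w_N\ge0$. Jammed configurations are allowed.
The implication \ref{t:poly i}$\Rightarrow$\ref{t:poly ii} complements the existence
theorems of \cite{KlarbringPang98,ACLM11}, whose hypotheses involve the friction
cones but do not require small friction.

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Gauss--Seidel sequences exist, so \ref{t:poly iii} implies \ref{t:poly ii}. Clearly
\ref{t:poly ii} implies \ref{t:poly i}.

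Assume \ref{t:poly i}. The set $\Omega(0)$ consists of the vectors with $r_N\ge0$ and
zero tangential part. On this set
\[
 f(r)=\tfrac12\|H(r-\hat r)\|^2+\ip{W\hat r+q}{r}-\tfrac12\|H\hat r\|^2
 \ge-\tfrac12\|H\hat r\|^2 .
\]
By the Frank--Wolfe theorem $S(0)\neq\emptyset$, so $q$ is admissible.

We verify the assumptions of Theorem~\ref{t:abstract} for $x^k=r^k$. Let $g^k$
collect the right-hand sides used during sweep $k$. Each row of $A$ involves only
one block, so $\Omega(g^k)$ is the product of the sets $\Omega_J$ of that sweep. Let
$L_k$ be the matrix whose block $(J,J')$ is $W_{JJ'}$ if $J'$ is visited before $J$
in sweep $k$, and is zero otherwise. The inclusions \eqref{e:local} together are
exactly \eqref{e:step} with $B_k=\diag(P_J)+L_k$. We have $\|B_k\|\le\beta$. Since
$L_k+L_k^\top=W-\diag(W_{JJ})$, we also have
\[
 \ip{(B_k-\tfrac12W)z}{z}=\sum_J\ip{(P_J-\tfrac12W_{JJ})z_J}{z_J}\ge\gamma\|z\|^2 .
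\]
This is assumption \ref{t:abstract a}. Each entry of $g^k$ equals the corresponding
entry of either $G(r^{k-1})$ or $G(r^k)$. With $\mu=\max_i\mu_i$ it follows that
\[
 \|g^k-G(r^k)\|_\infty\le\mu\delta_k\qquad\text{and}\qquad
 \|g^{k+1}-G(r^k)\|_\infty\le\mu\delta_{k+1},
\]
which gives assumption \ref{t:abstract b}. Hence $r^k\to\bar r\in S(\bar g)$
R-linearly with the rate $c$ of Theorem~\ref{t:abstract}, and
$\bar g=\lim g^k=G(\bar r)$. By \eqref{e:QVI}, $\bar r$ solves \eqref{e:FC}.
\end{proof}

\begin{remark}[infeasible constraints]
If condition \ref{t:poly i} of Theorem~\ref{t:poly} fails, Farkas' lemma gives
$s\in\ker W$ with $s_N\ge0$, zero tangential part and $\ip{q}{s}<0$. Testing
\eqref{e:step} with $r^k+s$ yields $\ip{B_k(r^k-r^{k-1})}{s}\ge-\ip{q}{s}>0$. For a
fixed order of the blocks, $\|r^k\|$ therefore grows at least linearly in $k$.
\end{remark}

\begin{eg}[the threshold must depend on $W$]\label{eg:large}
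Take two planar contacts with $\mu_1=\mu_2=2$ and
\[
 W=\begin{pmatrix}I&-C\\-C^\top&I\end{pmatrix}\succ0,\qquad
 C=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad q=-(1,3,0,3).
\]
The vector $(\frac12,1,\frac12,1)$ solves \eqref{e:FC}. With exact local solves in
the order $1,2$, however, the iterates started at $0$ alternate between $(1,2,1,2)$
and $0$. Replacing $(W,q)$ by $(\Sigma W\Sigma,\Sigma q)$, where
$\Sigma=\diag(1,s,1,s)$ and $s>0$, produces the same cycle, rescaled, with friction
coefficient $2/s$. So no positive coefficient is safe for all $W$.\hfill$\triangle$
\end{eg}

\subsection{Circular cones}\label{s:circ}

From now on every $D_i$ is the unit disc $\mathbb D\subset\R^2$, and all friction
coefficients equal $\mu$. We use exact local solves, and visit the contacts in a
fixed cyclic order. All diagonal blocks of $W$ will be $3\times3$ identity matrices.
The local problem then has the unique solution
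\begin{equation}\label{e:localsolve}
 r_{N,i}^+=(z_{N,i})_+,\qquad
 r_{T,i}^+=\Pi_{\mu r_{N,i}^+\mathbb D}(z_{T,i}),\qquad
 \text{where }z_i=r_i-(Wr+q)_i .
\end{equation}
Thus the method coincides with the projected Gauss--Seidel method with unit steps.
The sweep is a continuous mapping whose fixed points are the solutions of
\eqref{e:FC}.

\begin{thm}[nonconvergence: circular cones]\label{t:circ}
There are a symmetric positive semidefinite matrix $W\in\R^{33\times33}$, with
identity diagonal blocks and $W_{NN}\succ0$, a load $q\in\ran W$, and a number
$\mu_*>0$ such that the following hold for every $\mu\in(0,\mu_*)$.
\begin{enumerate}[(i)]
\item\label{t:circ i} Problem \eqref{e:FC} has a solution.
\item\label{t:circ ii} For $r^0=0$, and for every starting point in some
neighborhood of $0$, the Gauss--Seidel sequence is bounded, none of its cluster
points solves \eqref{e:FC}, and the velocities $Wr^k+q$ do not converge.
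\end{enumerate}
\end{thm}

The data $(W,q)$ do not depend on $\mu$, and they are benign in the usual senses.
The condition $q\in\ran W$ corresponds to fixed obstacles and inelastic contact.
The condition $W_{NN}\succ0$ says that the contact normals are linearly independent,
so the configuration can be disassembled. The example describes a system in
generalized coordinates. We do not claim a realization by free rigid bodies.

The mechanism is as follows. Contacts are arranged in pairs which share a load that
slightly exceeds their combined frictional resistance, so that their friction discs
are almost tangent. Near a tangency, a change of the radii is no longer small
compared with the restoring effect of the projections. We use this feedback to make
a component of $r$ in $\ker W$ rotate. We first construct a problem with eight
contacts and a load that is polynomial in $\mu$. Three more contacts then remove the
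dependence of the load on $\mu$.

\subsubsection{Eight contacts}

Identify $\R^2$ with $\C$, writing $y=y_1+\ii y_2$. Products and powers of vectors
in $\R^4$ are taken componentwise. Let $\one=(1,1,1,1)$ and $\eb=(1,0,-1,0)$, and
define the real-linear mapping
\[
 U:\C\to\R^4,\qquad Uy=(y_1,y_2,-y_1,-y_2).
\]
Its adjoint is $U^\top w=(w_1-w_3)+\ii(w_2-w_4)$. For $y,y'\in\C$ one has
\begin{equation}\label{e:U}
 U^\top\one=0,\quad U^\top Uy=2y,\quad U^\top\bigl((Uy)(Uy')\bigr)=0,\quad
 U^\top\bigl((Uy)^3\bigr)=2(y_1^3+\ii y_2^3).
\end{equation}

The eight contacts form two groups of four. The impulses of one group are written
$r=(N,X,Y)\in(\R^4)^3$, where $N$ holds the normal components and $X,Y$ the two
tangential ones. Put $\omega=2+\ii$ and define
\[
 Ry=\bigl(U(\omega y),0,Uy\bigr),\qquad Q(N,X,Y)=(0,X,0),\qquad
 C=\tfrac1{12}RR^\top-Q .
\]
Then $R^\top(N,X,Y)=\bar\omega U^\top N+U^\top Y$ and $R^\top R=12I$. So $C$ is
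symmetric, and acts as $I$ on $\ran R$, as $-I$ on $\ran Q$, and as $0$ on the
orthogonal complement of these two subspaces. The matrix
\[
 W_0=\begin{pmatrix}I&-C\\-C&I\end{pmatrix}
\]
has eigenvalues $0$, $1$ and $2$, and
\begin{equation}\label{e:kernel}
 \ker W_0=\{(Ry+x,\,Ry-x): y\in\C,\ x\in\ran Q\}.
\end{equation}
With $y^\circ=\bar\omega/8$ and $\sigma=\frac{15}{16}\one-\frac32\eb$, define the load
\[
 q(\mu)=-(p,p),\qquad
 p=\Bigl(\one-\tfrac18\mu^2\eb,\ \ 2\mu\one+\mu^3\sigma,\ \
 \mu^2(\one+Uy^\circ)\Bigr).
\]
By \eqref{e:U} we have $R^\top p=0$. Hence $q(\mu)\in\ran W_0$ for all $\mu$, by
\eqref{e:kernel}.

Contacts in the same group are not coupled. Let $\Theta r$ be the result of applying
the two projections in \eqref{e:localsolve} to each of the four contacts of
$z=Cr+p$. Visiting the first group and then the second gives the sweep
\begin{equation}\label{e:sweep}
 (r,r')\mapsto(\Theta r',\Theta^2r').
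\end{equation}

We introduce the rescaled coordinates
\[
 y=y^\circ+\frac{R^\top r}{12\mu^2}\in\C,\qquad
 \chi=\frac{X-\mu\one}{\mu^3}\in\R^4,
\]
and the functions
\[
 \nu(y)=U(\omega y)-\tfrac34\eb,\qquad t(y)=\one+Uy,\qquad
 \chi_*(y)=\nu(y)-\tfrac12t(y)^2 .
\]
Since $Cr=\mu^2R(y-y^\circ)-Qr$ and $\omega y^\circ=\frac58$, the vector $z=Cr+p$ is
given by
\begin{equation}\label{e:z}
 z_N=\one+\mu^2\nu(y),\qquad z_X=\mu\one+\mu^3(\sigma-\chi),\qquad z_Y=\mu^2t(y).
\end{equation}
In particular $\Theta r$ depends only on $(y,\chi)$. We denote the coordinates of
$\Theta r$ by $(y^+,\chi^+)$.

\begin{lemma}[expansion of a half-sweep]\label{l:half}
Let $(y,\chi)$ range over a bounded set, independent of $\mu$, on which
\[
 \alpha:=\sigma-\chi+\tfrac12t(y)^2-\nu(y)\ge\tfrac14\one .
\]
Then, uniformly as $\mu\to0$,
\[
 y^+=y-\tfrac1{12}\mu^2\,U^\top\bigl(\alpha\,t(y)\bigr)+O(\mu^4),\qquad
 \chi^+=\chi_*(y)+O(\mu^2).
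\]
\end{lemma}

\begin{proof}
For small $\mu$ we have $z_N>0$, so the new normal impulses are $z_N$. By
\eqref{e:z}, componentwise,
\[
 (z_X^2+z_Y^2)^{1/2}=\mu\Bigl(\one+\mu^2\bigl(\sigma-\chi+\tfrac12t(y)^2\bigr)+O(\mu^4)\Bigr),
\]
and therefore
\[
 \lambda:=\frac{\mu z_N}{(z_X^2+z_Y^2)^{1/2}}=\one-\mu^2\alpha+O(\mu^4).
\]
Every component of $\lambda$ is less than $1$, so
$\Theta r=(z_N,\lambda z_X,\lambda z_Y)$. It follows that
\[
 \chi^+=\sigma-\chi-\alpha+O(\mu^2)=\chi_*(y)+O(\mu^2).
\]
Since $R^\top C=R^\top$ and $R^\top p=0$, we have $R^\top z=R^\top r$. Hence
\begin{equation}\label{e:yplus}
 y^+-y=\frac{R^\top(\Theta r-z)}{12\mu^2}
 =\tfrac1{12}U^\top\bigl((\lambda-\one)\,t(y)\bigr),
\end{equation}
which gives the formula for $y^+$.
\end{proof}

\begin{propn}[an invariant annulus]\label{p:eight}
For all sufficiently small $\mu>0$, conclusions \ref{t:circ i} and \ref{t:circ ii}
of Theorem~\ref{t:circ} hold for the data $(W_0,q(\mu))$. Moreover, one solution and
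all the sequences in \ref{t:circ ii} are bounded by a constant independent of $\mu$.
\end{propn}

\begin{proof}
All $O(\cdot)$ terms below are uniform, and $\mu$ is taken small enough. Define the
compact sets
\[
 \Kcal'=\bigl\{(y,\chi):|y|\le\tfrac12,\ \|\chi-\chi_*(y)\|_\infty\le\mu\bigr\},\qquad
 \Kcal=\bigl\{(y,\chi)\in\Kcal':|y|\ge\tfrac18\bigr\}.
\]

\emph{The reduced dynamics.} On $\Kcal'$ we have $\alpha=\alpha_*(y)+O(\mu)$, where
\begin{equation}\label{e:alphastar}
 \alpha_*(y)=\sigma-2\chi_*(y)=\tfrac{31}{16}\one+(Uy)^2-2U\bigl((1+\ii)y\bigr).
\end{equation}
For $|y|\le\frac12$ each component of $\alpha_*(y)$ is at least
$\frac{31}{16}-\sqrt2>\frac12$, so Lemma~\ref{l:half} applies. By \eqref{e:U},
\[
 U^\top\bigl(\alpha_*(y)\,t(y)\bigr)=\tfrac{31}8y-4(1+\ii)y+2(y_1^3+\ii y_2^3).
\]
Thus, on $\Kcal'$,
\begin{equation}\label{e:reduced}
 y^+=y+\tfrac16\mu^2\Phi(y)+O(\mu^3),\qquad \chi^+=\chi_*(y^+)+O(\mu^2),
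\end{equation}
with the vector field
\[
 \Phi(y)=\bigl(\tfrac1{16}+2\ii\bigr)y-(y_1^3+\ii y_2^3).
\]
Since $\frac12|y|^4\le y_1^4+y_2^4\le|y|^4$ and $|y_1y_2^3-y_1^3y_2|\le|y|^4$, this
field satisfies
\begin{equation}\label{e:field}
 \tfrac1{16}|y|^2-|y|^4\le\re\bigl(\bar y\,\Phi(y)\bigr)\le\tfrac1{16}|y|^2-\tfrac12|y|^4,
 \qquad \im\bigl(\bar y\,\Phi(y)\bigr)\ge2|y|^2-|y|^4 .
\end{equation}

\emph{Invariance.} By \eqref{e:reduced},
$|y^+|^2=|y|^2+\frac13\mu^2\re(\bar y\,\Phi(y))+O(\mu^3)$. With \eqref{e:field} this
gives $|y^+|>|y|$ for $\frac18\le|y|\le\frac3{16}$, and $|y^+|<|y|$ for
$\frac38\le|y|\le\frac12$. In all cases $|y^+-y|=O(\mu^2)$ and
$\|\chi^+-\chi_*(y^+)\|_\infty<\mu$. So the mapping $(y,\chi)\mapsto(y^+,\chi^+)$
sends each of $\Kcal'$ and $\Kcal$ into its own interior.

\emph{Existence of a solution.} The set $\Kcal'$ is homeomorphic to a closed ball, so
by Brouwer's theorem it contains a fixed pair $(y,\chi)$. Let $r$ be the image under
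$\Theta$ of any vector with these coordinates. Then $r$ has the same coordinates, so
$\Theta r=r$. By \eqref{e:sweep}, $(r,r)$ solves \eqref{e:FC}.

\emph{The start at zero.} For $r=0$ we have $y=y^\circ$, and
\[
 z=\bigl(\one+\mu^2\nu(y^\circ),\ 2\mu\one+\mu^3\sigma,\ \mu^2t(y^\circ)\bigr).
\]
Now $\lambda=\frac12\one+O(\mu^2)$, so again all four tangential impulses are
projected onto their circles. Formula \eqref{e:yplus} remains valid. The new
tangential components are $Y=\frac12\mu^2t(y^\circ)+O(\mu^4)$ and
$X=(\mu^2z_N^2-Y^2)^{1/2}$. The coordinates of $\Theta0$ are therefore
\[
 y=\tfrac{11}{12}y^\circ+O(\mu^2),\qquad
 \chi=\nu(y^\circ)-\tfrac18t(y^\circ)^2+O(\mu^2).
\]
At this point
\[
 \alpha=\tfrac{15}{16}\one-\tfrac{115}{96}\eb+\tfrac18t(y^\circ)^2
 +\tfrac12t\bigl(\tfrac{11}{12}y^\circ\bigr)^2+O(\mu^2).
\]
As $\re y^\circ>0$, the first components of both vectors $t(\cdot)$ exceed $1$. So up
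to $O(\mu^2)$, the first component of $\alpha$ is at least
$\frac{15}{16}-\frac{115}{96}+\frac58=\frac{35}{96}>\frac14$, and the others are at
least $\frac{15}{16}$. By Lemma~\ref{l:half}, the coordinates of $\Theta^20$ satisfy
$y=\frac{11}{12}y^\circ+O(\mu^2)$ and $\chi=\chi_*(y)+O(\mu^2)$. Since
$\frac{11}{12}|y^\circ|=11\sqrt5/96\in(\frac18,\frac12)$, they lie in the interior of
$\Kcal$. By continuity, the same is true of $\Theta^2r'$ for all $r'$ near $0$. For
such starting points all later half-sweeps have coordinates in $\Kcal$. The bounds
independent of $\mu$ follow from \eqref{e:z}, after shrinking the neighborhood of $0$
if necessary.

\emph{Nonconvergence.} By \eqref{e:reduced} and \eqref{e:field} there are constants
$0<c_1<c_2$ such that, on $\Kcal$, each half-sweep increases the argument of $y$ by
an amount in $[c_1\mu^2,c_2\mu^2]$. Hence $\Theta^2$ has no fixed point with
coordinates in $\Kcal$. As $\Kcal$ is closed, no cluster point of the iterates is a
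solution.

Finally, let $(r,r')$ be the state after at least two sweeps, with coordinates
$(y,\chi)$ and $(y',\chi')$. The $X$-components of the velocities of the second group
are
\[
 u_X'=(r'-Cr-p)_X=\mu^3(\chi'+\chi-\sigma)=-\mu^3\bigl(\alpha_*(y)+O(\mu)\bigr).
\]
By \eqref{e:U} and \eqref{e:alphastar},
$U^\top u_X'=4(1+\ii)\mu^3\bigl(y+O(\mu)\bigr)$. The point $y$ winds around the
annulus infinitely often in steps of size $O(\mu^2)$. So each of the inequalities
$\re y>\frac1{10}$ and $\re y<-\frac1{10}$ holds after infinitely many sweeps, and the
velocities do not converge.
\end{proof}

\begin{remark}[the threshold must depend on the polygons]\label{r:polygons}
Fix a small $\mu>0$, and replace $\mathbb D$ by an inscribed regular polygon. As the
number of sides tends to infinity, the resulting half-sweep converges to $\Theta$
uniformly on bounded sets. For a polygon with enough sides it therefore still maps
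$\Kcal$ into itself, and its square still has no fixed point there. So the method
fails for the feasible data $(W_0,q(\mu))$. Even for fixed $W$, no threshold in
Theorem~\ref{t:poly} can be valid for all polygons.
\end{remark}

\subsubsection{A load independent of the friction coefficient}

A sliding contact multiplies a force by $\mu$. A chain of three such contacts can
therefore generate the powers of $\mu$ that occur in $q(\mu)$.

\begin{proof}[Proof of Theorem~\ref{t:circ}]
Write $q(\mu)=q_0+\mu q_1+\mu^2q_2+\mu^3q_3$. Since $q(\mu)\in\ran W_0$ for all $\mu$,
each $q_j$ lies in $\ran W_0$. Denote the impulses of the eight contacts above by
$\tilde r\in\R^{24}$. Add three contacts with impulses $(n_j,\xi_j,\zeta_j)$,
$j=1,2,3$, where $n_j$ is the normal component. They are visited first in each sweep,
in this order. For constants $L,K>0$ to be chosen, define the symmetric matrix $W$
and the load $q$ by
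\begin{align*}
 \ip{Wr}{r}&=\ip{W_0\tilde r}{\tilde r}+\sum_{j=1}^3(n_j^2+\xi_j^2+\zeta_j^2)
 -\xi_1n_2-\xi_2n_3+\sum_{j=1}^3\frac{2^j}{L}\,\xi_j\ip{q_j}{\tilde r},\\
 \ip{q}{r}&=\ip{q_0}{\tilde r}-Ln_1-K(\xi_1+\xi_2+\xi_3).
\end{align*}
The diagonal blocks of $W$ are identity matrices. The nonzero eigenvalues of $W_0$
are at least $1$, so $\ip{q_j}{\tilde r}^2\le\|q_j\|^2\ip{W_0\tilde r}{\tilde r}$. We
can thus fix $L$ so large that
\[
 \ip{Wr}{r}\ge\tfrac14\Bigl(\ip{W_0\tilde r}{\tilde r}
 +\sum_{j=1}^3(n_j^2+\xi_j^2+\zeta_j^2)\Bigr)\qquad\text{for all }r .
\]
Then $W$ is positive semidefinite, and $\ker W$ is $\ker W_0$ extended by zeros. It
follows that $q\in\ran W$. By \eqref{e:kernel}, no nonzero vector of $\ker W$ has
zero tangential part, so $W_{NN}\succ0$.

Let $\Gamma$ be the bound from Proposition~\ref{p:eight}, and fix
$K=L+4\Gamma\max_j\|q_j\|/L$. Suppose that $\mu\le1$, $\|\tilde r\|\le\Gamma$ and
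$n_j\ge0$. For the additional contacts, the vector $z$ in \eqref{e:localsolve} has
normal components $L$, $\frac12\xi_1$ and $\frac12\xi_2$. Its $\zeta$-components are
zero, and its $\xi$-components are
\[
 K+\tfrac12n_{j+1}-\frac{2^{j-1}}{L}\ip{q_j}{\tilde r}\ \ge\ L\qquad(n_4:=0).
\]
Updating the three contacts in order therefore gives
\begin{equation}\label{e:cascade}
 n_j=\frac{L\mu^{j-1}}{2^{j-1}},\qquad \xi_j=\frac{L\mu^j}{2^{j-1}},\qquad\zeta_j=0
 \qquad(j=1,2,3).
\end{equation}
With these values, the velocities of the other eight contacts are
\[
 W_0\tilde r+q_0+\sum_{j=1}^3\frac{2^{j-1}}{L}\,\xi_jq_j=W_0\tilde r+q(\mu).
\]
By induction on the sweeps, for starting points near $0$ the additional impulses are
given by \eqref{e:cascade} from the first sweep on, and $\tilde r^k$ is exactly the
sequence of Proposition~\ref{p:eight}. The same computation shows that a point with
$\|\tilde r\|\le\Gamma$ and additional impulses \eqref{e:cascade} solves the problem
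with data $(W,q)$ if and only if $\tilde r$ solves the problem with data
$(W_0,q(\mu))$. Both conclusions now follow from Proposition~\ref{p:eight}.
\end{proof}

\end{document}
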